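\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\<{\langle}
\def\>{\rangle}
\def\itPi{\mathit{\Pi}}
\def\itSigma{\mathit{\Sigma}}
\def\Aut{\operatorname{Aut}}
\def\Gal{\operatorname{Gal}}
\def\GL{{\rm GL}}
\def\GSp{{\rm GSp}}
\def\GU{{\rm GU}}

\title[Algebraicity of adjoint $L$-values]{A short proof of the algebraicity of adjoint $L$-values for quasi-split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

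\begin{document}

\begin{abstract}
S.-Y. Chen deduced from the Lapid--Mao conjecture an algebraicity theorem which compares the adjoint $L$-value of a globally generic cuspidal representation with the Petersson pairing of Whittaker-rational cusp forms. We give a shorter proof. The vectors at which the normalized Petersson pairing is Galois equivariant form a subrepresentation of the irreducible Whittaker model, and the Lapid--Mao formula exhibits a non-zero one. The argument also shows that Whittaker-rational cusp forms exist. For a class of groups containing the adjoint groups and the unitary similitude groups, it descends the theorem to the rationality field.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected reductive group, quasi-split over $\Q$, and $\A=\R\times\A_f$ is the adele ring of $\Q$. We fix a Borel subgroup over $\Q$, with unipotent radical $N$, and a non-degenerate character $\psi_N$ of $N(\Q)\backslash N(\A)$. Let $\itPi=\itPi_\infty\otimes\itPi_f$ be a cuspidal automorphic representation of $G(\A)$ which is globally $\psi_N$-generic. Thus the function
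\[
W_{\psi_N}(g;f)=\int_{N(\Q)\backslash N(\A)}f(ng)\,\psi_N(n)^{-1}\,dn
\]
is non-zero for some $f\in\itPi$. The representation $\itPi$ and its contragredient $\itPi^\vee$ are in duality under the Petersson pairing
\[
\<f,f'\>=\int_{G(\Q)\backslash G(\A)^1}f(g)f'(g)\,dg .
\]
Both quotients are given volume $1$. Lapid and Mao \cite{LM2015} conjectured a formula, recalled in \S\,\ref{SS:LM}, which relates Whittaker coefficients to this pairing through the number
\begin{align}\label{E:L}
\cL^S(\itPi):=\left.\left(\frac{L^S(s,\itPi,{\rm Ad})}{\Delta_G^S(s)}\right)\right\vert_{s=1}.
\end{align}
Here $S$ is a large finite set of places and $\Delta_G(s)$ is the $L$-function of the dual of the Gross motive of $G$. The formula is known for $\GL_n$ \cite{LM2015}, for $\GSp_4$ \cite{FM2024}, and for unitary groups \cite{BPC2025,Morimoto2024}. A recent preprint of Lapid, Mao and Morimoto \cite{LMM2026} treats symplectic and even orthogonal groups when the archimedean components are tempered.

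This paper concerns the rationality of $\cL^S(\itPi)$. Following Chen \cite{Chen2025}, we suppose that
\begin{align}\label{E:assumption}
\mbox{$\itPi_\infty$ is essentially tempered, and $\itPi$ is $C$-algebraic in the sense of \cite{BG2014}.}
\end{align}
Let $K_\infty$ be a maximal compact subgroup of $G(\R)$. Requiring the archimedean component to be a highest (resp.\ lowest) weight vector of the minimal $K_\infty$-type cuts out a subspace $\itPi_+\subset\itPi$ (resp.\ $\itPi_-^\vee\subset\itPi^\vee$). Let $\Q(\itPi_f)$ be the rationality field of $\itPi_f$, let $\Q^{\rm ab}\subset\C$ be the field generated by the roots of unity, and put
\[
F=\Q(\itPi_f)\cdot\Q^{\rm ab}.
\]
A cusp form in $\itPi_+$ or $\itPi_-^\vee$ is Whittaker-rational over a field $E\supset F$ if the finite part of its Whittaker function is $E$-valued (see \S\,\ref{SS:rational}). Our purpose is to give a short proof of the following theorem of Chen \cite[Theorems 1.1 and 2.2]{Chen2025}, including its Galois equivariant form.

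\begin{thm}[Theorem \ref{T:equivariance}]\label{T:main}
Suppose that $\itPi$ satisfies (\ref{E:assumption}) and the Lapid--Mao conjecture, and let $E$ be a field with $F\subset E\subset\C$. If $f\in\itPi_+$ and $f'\in\itPi_-^\vee$ are Whittaker-rational over $E$ and $\<f,f'\>\neq0$, then
\[
\frac{\cL^S(\itPi)}{C_{N,\itPi_\infty}\cdot\<f,f'\>}\in E,
\]
where $C_{N,\itPi_\infty}\in\C^\times$ is the archimedean constant (\ref{E:C}).
\end{thm}

\begin{rmk}
In our proof $S$ is independent of $f$ and $f'$, which need not be spherical outside $S$. The proof also shows that such a pair $(f,f')$ always exists (Corollary \ref{C:existence}).
\end{rmk}

For $\GL_n$, results of this type rest on an explicit invariant pairing of Whittaker models, given by an integral over the mirabolic subgroup; see Balasubramanyam--Raghuram \cite{BR2017} and Grobner--Harris--Lapid \cite{GHL2016}. For general $G$, Chen \cite[\S\,2.3]{Chen2025} argues prime by prime. Given an automorphism $\sigma$ of $\C$, he introduces the conjugate local representations together with semilinear isomorphisms, transports the local pairings, forms the conjugate local Whittaker functionals, and proves that these are Galois equivariant. He then matches the local conjugations with the global one and compares two factorized identities.

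We use irreducibility in place of these constructions. Consider the vectors in the Whittaker model of $\itPi_f$ for which the desired equivariance holds against every vector of the dual model. They form a subrepresentation, so one non-zero example is enough. The Lapid--Mao formula supplies one, namely a vector whose normalized pairing with any $W'$ is just an average of values of $W'$. This vector plays the part of a Poincar\'e series in Petersson's classical formula. We retain from \cite[Lemma 2.3]{Chen2025} the observation that the $p$-adic integrals involved are finite sums with coefficients in $\Q^{\rm ab}$. The averaging operators on $N$ are those of \cite{CS1980} and \cite[\S\,2]{LM2015}.

Chen asks when $E$ can be lowered to $\Q(\itPi_f)$, and he settles this for unitary similitude groups and discrete series $\itPi_\infty$ using coherent cohomology. In \S\,\ref{S:descent}, which is not needed for Theorem \ref{T:main}, we show that our argument gives this descent whenever $G$ has a cocharacter over $\Q$ pairing to $1$ with every simple root. The Lapid--Mao formula remains a hypothesis there.

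\section{Algebraicity of adjoint $L$-values}

\subsection{The Lapid--Mao formula}\label{SS:LM}

Choose special maximal compact subgroups $K_p\subset G(\Q_p)$, hyperspecial when $G$ is unramified at $p$, whose product is open and compact in $G(\A_f)$. We factor the Tamagawa measure on $N(\A)$ as $\prod_v dn_v$, where $dn_p$ gives volume $1$ to $N(\Q_p)\cap K_p$. Let $S\ni\infty$ be any finite set of places outside which $G$, $\itPi$ and $\psi_N$ are unramified with respect to $K_p$. The letter $p$ always denotes a finite place.

Factor the Petersson pairing as a product of local invariant pairings $\<\cdot,\cdot\>_v$. For $f_p\in\itPi_p$ and $f_p'\in\itPi_p^\vee$, the integral
\begin{align}\label{E:stable}
I_p(f_p\otimes f_p')=\int_{U_p}\<\itPi_p(n_p)f_p,f_p'\>_p\,\psi_N(n_p)^{-1}\,dn_p
\end{align}
has the same value for all sufficiently large open compact subgroups $U_p$ of $N(\Q_p)$ \cite[Proposition 2.3]{LM2015}. Its archimedean counterpart $I_\infty$ is a bilinear form defined in \cite[\S\,2.5]{LM2015}, whose construction we will not need.

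\begin{conj}[Lapid--Mao]\label{C:LM}
The value (\ref{E:L}) exists and is non-zero. If $f=\otimes_vf_v\in\itPi$ and $f'=\otimes_vf_v'\in\itPi^\vee$ are $K_p$-invariant for all $p\notin S$, then
\begin{align}\label{E:LM}
W_{\psi_N}(1;f)\,W_{\psi_N^{-1}}(1;f')=\frac{1}{|\cS_{\itPi}|\cdot\cL^S(\itPi)}\prod_{v\in S}I_v(f_v\otimes f_v')\prod_{p\notin S}\<f_p,f_p'\>_p .
\end{align}
\end{conj}

This is \cite[Conjecture 2.1]{Chen2025} with the regularized product over $p\notin S$ written out. It does not depend on $S$, because $I_p$ equals $\Delta_{G,p}(1)L(1,\itPi_p,{\rm Ad})^{-1}\<\cdot,\cdot\>_p$ on spherical vectors for $p\notin S$ \cite[Proposition 2.14]{LM2015}. The finite group $\cS_{\itPi}$ is the component group of the conjectural Arthur parameter of $\itPi$. Everything below remains valid if $|\cS_{\itPi}|$ is replaced by any non-zero rational number for which (\ref{E:LM}) holds.

\subsection{Whittaker-rational cusp forms}\label{SS:rational}

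We recall the definitions of \cite[\S\,2.2]{Chen2025}. Under (\ref{E:assumption}), the minimal $K_\infty$-type of $\itPi_\infty$ is unique \cite[Theorem 1.2]{Vogan2007}. Let $f_{\infty,+}$ be a highest weight vector in it, and let $f_{\infty,-}\in\itPi_\infty^\vee$ be a lowest weight vector in the dual $K_\infty$-type. Then $\<f_{\infty,+},f_{\infty,-}\>_\infty\neq0$, and
\[
\itPi_+=f_{\infty,+}\otimes\itPi_f,\qquad \itPi_-^\vee=f_{\infty,-}\otimes\itPi_f^\vee .
\]
Fix Whittaker functions $W_{\infty,\pm}$ of $f_{\infty,\pm}$ with respect to $\psi_N^{\pm1}$. As in \cite{Chen2025}, the choices are made so that $W_{\infty,\pm}(1)\neq0$. Put
\begin{align}\label{E:C}
C_{N,\itPi_\infty}:=\frac{I_\infty(f_{\infty,+}\otimes f_{\infty,-})}{W_{\infty,+}(1)\,W_{\infty,-}(1)\,\<f_{\infty,+},f_{\infty,-}\>_\infty}.
\end{align}
Assumption (\ref{E:assumption}) serves only to specify these archimedean data.

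Let $\cW$ and $\cW'$ be the Whittaker models of $\itPi_f$ and $\itPi_f^\vee$ with respect to $\psi_N$ and $\psi_N^{-1}$. These spaces of functions on $G(\A_f)$ are irreducible and admissible under right translation $R$, and they are the restricted tensor products of the local Whittaker models. The relations
\begin{align}\label{E:identification}
W_{\psi_N}(\,\cdot\,;f_W)=W_{\infty,+}\cdot W,\qquad W_{\psi_N^{-1}}(\,\cdot\,;f_{W'})=W_{\infty,-}\cdot W'
\end{align}
define $G(\A_f)$-equivariant isomorphisms $W\mapsto f_W$ from $\cW$ to $\itPi_+$ and $W'\mapsto f_{W'}$ from $\cW'$ to $\itPi_-^\vee$.

The field $\Q(\itPi_f)$ is the fixed field of the group $\{\sigma\in\Aut(\C)\mid{}^\sigma\!\itPi_f\cong\itPi_f\}$. This group is all of $\Aut(\C/\Q(\itPi_f))$, since $\itPi_f$ is determined by the traces of the rational Hecke operators. For $\sigma\in\Aut(\C/F)$, write ${}^\sigma W=\sigma\circ W$. Such a $\sigma$ fixes $\psi_N\vert_{N(\A_f)}$ and the isomorphism classes of $\itPi_f$ and $\itPi_f^\vee$, so it preserves $\cW$ and $\cW'$ by the uniqueness of Whittaker models. Set ${}^\sigma\!f_W=f_{{}^\sigma W}$ and ${}^\sigma\!f_{W'}=f_{{}^\sigma W'}$. For $F\subset E\subset\C$, a cusp form in $\itPi_+$ or $\itPi_-^\vee$ is called \emph{Whittaker-rational over $E$} if it is fixed by $\Aut(\C/E)$.

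\begin{thm}\label{T:equivariance}
Suppose that $\itPi$ satisfies (\ref{E:assumption}) and Conjecture \ref{C:LM}. Then $C_{N,\itPi_\infty}\neq0$. Let $f\in\itPi_+$ and $f'\in\itPi_-^\vee$ satisfy $\<f,f'\>\neq0$. For every $\sigma\in\Aut(\C/F)$, we have $\<{}^\sigma\!f,{}^\sigma\!f'\>\neq0$ and
\[
\sigma\left(\frac{\cL^S(\itPi)}{C_{N,\itPi_\infty}\cdot\<f,f'\>}\right)=\frac{\cL^S(\itPi)}{C_{N,\itPi_\infty}\cdot\<{}^\sigma\!f,{}^\sigma\!f'\>}.
\]
\end{thm}

Theorem \ref{T:main} follows, because the fixed field of $\Aut(\C/E)$ is $E$.

\subsection{Proof of Theorem \ref{T:equivariance}}\label{SS:proof}

Fix $\sigma\in\Aut(\C/F)$, and define a $G(\A_f)$-invariant bilinear form on $\cW\times\cW'$ by
\[
\cB(W,W'):=\frac{C_{N,\itPi_\infty}}{|\cS_{\itPi}|\cdot\cL^S(\itPi)}\,\<f_W,f_{W'}\>.
\]
As $|\cS_{\itPi}|$ is rational, it suffices to show that $\cB\neq0$ and that
\[
\cV:=\left\{W\in\cW\;\middle\vert\;\sigma(\cB(W,W'))=\cB({}^\sigma W,{}^\sigma W')\mbox{ for all }W'\in\cW'\right\}
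\]
is the whole of $\cW$. The set $\cV$ is a complex subspace, since both sides of the condition are $\sigma$-linear in $W$. It is $G(\A_f)$-stable, since $\cB$ is invariant and $\sigma$ commutes with $R$. By irreducibility, we need only find one non-zero vector in $\cV$.

Choose $W_0\in\cW$ and $W_0'\in\cW'$, invariant under $K_p$ for $p\notin S$, with $W_0(1)=W_0'(1)=1$. To do so, take spherical Whittaker functions at $p\notin S$, which do not vanish at $1$ \cite[Theorem 5.4]{CS1980}, and suitable translates of non-zero Whittaker functions at $p\in S$. Let $K=\prod_pJ_p$ be an open compact subgroup fixing $W_0$ and $W_0'$, with $J_p=K_p$ for $p\notin S$. For a product $U=\prod_{p\in S}U_p$ of open compact subgroups $U_p\subset N(\Q_p)$, put
\[
e_K=\int_KR(k)\,dk,\qquad e_U=\int_U\psi_N(u)^{-1}R(u)\,du,
\]
where $K$ has volume $1$ and $du=\prod_{p\in S}dn_p$. Applied to a smooth function, each integral is a finite sum of translates whose coefficients are rational multiples of roots of unity. Hence $e_K$ and $e_U$ commute with $\sigma$.

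For factorizable $K$-invariant $W$ and $W'$, substitute (\ref{E:stable}), (\ref{E:C}) and (\ref{E:identification}) into (\ref{E:LM}) and cancel $W_{\infty,+}(1)W_{\infty,-}(1)$. The local pairings multiply back to the Petersson pairing, so for all large $U$ the formula reads
\begin{align}\label{E:LM2}
W(1)W'(1)=\int_U\cB(R(u)W,W')\,\psi_N(u)^{-1}\,du=\cB(e_UW,W').
\end{align}
The spaces $\cW^K$ and $(\cW')^K$ have finite bases of factorizable functions, so we can fix one $U$ for which (\ref{E:LM2}) holds on all of $\cW^K\times(\cW')^K$. Moving $e_K$ across $\cB$, we obtain
\begin{align}\label{E:key}
\cB(e_Ke_UW,W')=W(1)\cdot(e_KW')(1),\qquad W\in\cW^K,\ W'\in\cW'.
\end{align}

Now let $P=e_Ke_UW_0$. Then $\cB(P,W_0')=1$, so $\cB$ and $P$ are non-zero. Moreover ${}^\sigma\!P=e_Ke_U\,{}^\sigma W_0$, where ${}^\sigma W_0\in\cW^K$ also takes the value $1$ at the identity. For every $W'\in\cW'$, (\ref{E:key}) therefore gives
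\[
\sigma(\cB(P,W'))=\sigma\big((e_KW')(1)\big)=(e_K\,{}^\sigma W')(1)=\cB({}^\sigma\!P,{}^\sigma W').
\]
Thus $P\in\cV$, and the theorem is proved. \qed

\begin{corollary}\label{C:existence}
Under the hypotheses of Theorem \ref{T:equivariance}, the spaces $\itPi_+$ and $\itPi_-^\vee$ are spanned by cusp forms which are Whittaker-rational over $F$.
\end{corollary}

\begin{proof}
The form $\cB$ is non-degenerate, being a non-zero invariant pairing of irreducible representations. By (\ref{E:key}), it follows that
\begin{align}\label{E:rank one}
e_Ke_UW=W(1)\cdot P,\qquad W\in\cW^K.
\end{align}
Taking $W={}^\sigma W_0$ shows that $P$ is fixed by $\Aut(\C/F)$. So are its translates, which span $\cW$. The same argument applies to $\cW'$, since the substitution $u\mapsto u^{-1}$ moves the integration in (\ref{E:LM2}) to the second variable.
\end{proof}

\section{Descent to the rationality field}\label{S:descent}

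\subsection{The twisted Galois action}

In this section we assume that there is a homomorphism $\eta:\mathbb{G}_m\to G$ over $\Q$, with image normalizing $N$, such that
\begin{align}\label{E:eta}
\mbox{conjugation by $\eta(a)$ acts on the vector group $N/[N,N]$ as the scalar $a$.}
\end{align}
In other words, $\eta$ pairs to $1$ with every simple root. For an adjoint group, one takes half the sum of the positive coroots. For $\GL_n$, and for the symplectic and unitary similitude groups of an antidiagonal form in $n$ variables, one can take $\eta(a)={\rm diag}(a^{n-1},\dots,a,1)$. There is no such $\eta$ for ${\rm SL}_2$. We fix $\eta$ and enlarge $S$ so that $\eta(\Z_p^\times)\subset K_p$ for $p\notin S$.

For $\sigma\in\Aut(\C)$, let $u_\sigma\in\widehat{\Z}^\times$ be the value of the cyclotomic character at $\sigma$, and put $d_\sigma=\eta(u_\sigma)^{-1}$. Since $\psi_N$ factors through $N/[N,N]$, condition (\ref{E:eta}) gives
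\begin{align}\label{E:twist}
\sigma(\psi_N(n))=\psi_N(d_\sigma^{-1}nd_\sigma),\qquad n\in N(\A_f).
\end{align}
Therefore
\[
t_\sigma W(g):=\sigma(W(d_\sigma g))
\]
defines $\sigma$-linear equivariant bijections from $\cW$ and $\cW'$ onto the corresponding Whittaker models of ${}^\sigma\!\itPi_f$ and ${}^\sigma\!\itPi_f^\vee$, and $t_{\sigma\tau}=t_\sigma t_\tau$. This action is standard for $\GL_n$ (see \cite{RS2008}), and it is used for $\GU_n$ in \cite[\S\,3.4]{Chen2025}. For $\Q(\itPi_f)\subset E\subset\C$, we call $f_W$ Whittaker-rational over $E$ if $t_\sigma W=W$ for all $\sigma\in\Aut(\C/E)$, and likewise for $f_{W'}$. When $E\supset F$, this agrees with the earlier definition.

\subsection{Adjoint $L$-values over the rationality field}

Write $\cB_{\itPi}$ for the form $\cB$ attached to $\itPi$ in \S\,\ref{SS:proof}.

\begin{thm}\label{T:descent}
Assume (\ref{E:eta}), and let $\sigma\in\Aut(\C)$. Let $\itPi$ and $\itSigma$ be globally $\psi_N$-generic cuspidal representations, both satisfying (\ref{E:assumption}) and Conjecture \ref{C:LM}, with $\itSigma_f\cong{}^\sigma\!\itPi_f$. Then
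\[
\sigma(\cB_{\itPi}(W,W'))=\cB_{\itSigma}(t_\sigma W,t_\sigma W'),\qquad W\in\cW,\ W'\in\cW'.
\]
\end{thm}

\begin{proof}
We may choose $K$ and $U$ to be normalized by $\eta(\widehat{\Z}^\times)$, with (\ref{E:key}) valid for both $\itPi$ and $\itSigma$. Indeed, for $p\in S$, first replace $J_p$ by the intersection of its finitely many conjugates under $\eta(\Z_p^\times)$. Then take $U_p$ large enough for both representations, and replace it by the group generated by its conjugates under $\eta(\Z_p^\times)$. This open subgroup is compact, because every compact subset of $N(\Q_p)$ lies in a compact subgroup.

Put $s_\sigma=R(d_\sigma^{-1})\,t_\sigma$, so that $s_\sigma W(g)=\sigma(W(d_\sigma gd_\sigma^{-1}))$. We have
\[
(s_\sigma W)(1)=\sigma(W(1)),\qquad s_\sigma R(g)=R(d_\sigma^{-1}gd_\sigma)\,s_\sigma .
\]
Conjugation by $d_\sigma$ preserves the compact groups $K$ and $U$, and hence their Haar measures. Together with (\ref{E:twist}), this shows that $s_\sigma$ commutes with $e_K$ and $e_U$. As before, the $W\in\cW$ such that
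\[
\sigma(\cB_{\itPi}(W,W'))=\cB_{\itSigma}(s_\sigma W,s_\sigma W')\quad\mbox{for all }W'\in\cW'
\]
form a subrepresentation. It contains $P$, since for $W=P$ both sides equal $\sigma((e_KW')(1))$ by (\ref{E:key}). So it is all of $\cW$. Finally, the invariance of $\cB_{\itSigma}$ allows us to replace $s_\sigma$ by $t_\sigma$.
\end{proof}

\begin{corollary}\label{C:descent}
Assume (\ref{E:eta}), and suppose that $\itPi$ satisfies (\ref{E:assumption}) and Conjecture \ref{C:LM}. Then the conclusion of Theorem \ref{T:main} holds for every field $E$ with $\Q(\itPi_f)\subset E\subset\C$. Moreover, $\itPi_+$ and $\itPi_-^\vee$ are spanned by cusp forms which are Whittaker-rational over $\Q(\itPi_f)$.
\end{corollary}

\begin{proof}
For the first assertion, apply Theorem \ref{T:descent} to $\sigma\in\Aut(\C/E)$ and $\itSigma=\itPi$, with the same archimedean data on both sides.

For the second, write $E_0=\Q(\itPi_f)$ and let $\sigma\in\Aut(\C/E_0)$. By (\ref{E:rank one}) we have $s_\sigma P=e_Ke_Us_\sigma W_0=P$, that is, $t_\sigma P=R(d_\sigma)P$. Choose $m\geq1$ such that $\eta(u)\in K$ for all $u\in\widehat{\Z}^\times$ congruent to $1$ modulo $m$, and put $E_1=E_0(\mu_m)$. Then $t_\sigma P$ depends only on $\sigma\vert_{E_1}$. Hence, for $z\in E_1$, the function
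\[
\sum_{\tau\in\Gal(E_1/E_0)}\tau(z)\,t_\tau P
\]
is fixed by every such $t_\sigma$. It is non-zero for some $z$, by the linear independence of the automorphisms $\tau$, and its translates then span $\cW$. The case of $\cW'$ is symmetric.
\end{proof}

\begin{rmk}
For $G=\GU_n$ and discrete series $\itPi_\infty$, Chen also establishes the automorphy of the conjugates of $\itPi$ and the formula (\ref{E:LM}) with a rational constant \cite[Propositions 3.1 and 3.3]{Chen2025}. These two facts make his refinement for that group unconditional. They appear as hypotheses in Theorem \ref{T:descent}, and we do not reprove them. Corollary \ref{C:descent} requires only the second.
\end{rmk}

\end{document}
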